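# Weighing Neutron Stars with Chirp Masses Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

The radiation from an inspiraling binary fixes its chirp mass far more precisely than either component mass. Inferences about the neutron star mass distribution have therefore relied on an assumed functional form, or on the mass ratio, which is entangled with the spins. Here I show that neither is necessary. For any known analytic pairing function and known redshift distribution, the distribution of redshifted chirp masses determines the distribution of component masses, with no smoothness or shape assumption on the latter. From $n$ chirp masses with mean fractional error $\sigma$, the best possible worst-case Wasserstein error is of order $1/\ln(1/\varepsilon)$, where $\varepsilon=n^{-1/2}+\sigma$. Each moment of the mass distribution is recovered to within a power of $\varepsilon$. The proof rests on a version of Titchmarsh's convolution theorem in which addition is replaced by a nonlinear analytic function.

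## 1 Introduction

Finn [1] sorted the questions raised by inspiral observations into data analysis, anticipatory astrophysics (what we must know about the sources beforehand), and contributory astrophysics (what the observations teach us). His principal quantitative conclusion was that the redshifted chirp mass
$$\mathcal M=(1+z)\,\frac{(m_1m_2)^{3/5}}{(m_1+m_2)^{1/5}}$$
can be measured to a fractional precision of about $10^{-2}/\rho$ at signal-to-noise ratio $\rho\ge10$ (cf. [2,3]). He also expected inspirals to improve our poor knowledge of neutron star masses.

The first statement does not by itself deliver the second. The chirp mass is one number and a binary has two masses, and the mass ratio is strongly correlated with the spins [3,4]. Studies based on chirp masses assume a mass distribution with a few parameters [5,6]. Later population analyses, whether parametric [7,8] or weakly modeled [9,10], draw on the mass ratio as well, although the chirp mass distribution remains the most faithfully inferred [11]. I know of no result that says whether it suffices.

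To pose the question, measure masses in units of an upper bound on the neutron star mass. Then $x=\ln m_1$ and $y=\ln m_2$ lie in a fixed interval $J_0=[-L_0,0]$, and the logarithm of the intrinsic chirp mass is
$$\Phi(x,y)=\tfrac35(x+y)-\tfrac15\ln(e^x+e^y).\tag{1}$$
Let $\mathcal P$ be the set of **all** probability distributions on $J_0$. For $p\in\mathcal P$, binaries are drawn independently from
$$N_p^{-1}\,w(x,y)\,p(dx)\,p(dy),\tag{2}$$
where $N_p$ is the normalization. The pairing function $w$ (cf. [12]) is known, symmetric, positive and real-analytic on $J_0^2$. Examples are random pairing ($w=1$), any power of the total mass or symmetric mass ratio, and the selection factor $e^{5\Phi/2}$.

The redshift is independent of the masses and has a known distribution on $[0,z_{\max}]$. This idealizes a complete catalog of a population whose masses do not evolve. If redshifts are measured for each event, we divide them out and set $z_{\max}=0$. The data are
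$$Y_i=\Phi(x_i,y_i)+\ln(1+z_i)+e_i,\qquad \mathbb E|e_i|\le\sigma,\qquad i=1,\dots,n.\tag{3}$$
The errors $e_i$ are otherwise arbitrary. They may be biased, non-Gaussian, and dependent on the masses and spins. Write $H_p$ for the distribution of $Y_i-e_i$. *The goal is to recover $p$ from the $Y_i$ and nothing else.*

Let $W$ denote the Wasserstein distance, the largest difference in the mean of a 1-Lipschitz function. For $p,q\in\mathcal P$, it is taken between the corresponding distributions of $m=e^x$. In the two theorems below, the positive constants $c,C,\varepsilon_0$ depend only on $L_0$, $w$ and $z_{\max}$.

**Theorem 1.** *If $H_p=H_q$, then $p=q$. More precisely, if $W(H_p,H_q)\le\varepsilon\le\varepsilon_0$, then*
$$\Big|\int m^k\,d(p-q)\Big|\le C\varepsilon^{c}\quad\text{for }0\le k\le c\ln\frac1\varepsilon,\qquad W(p,q)\le\frac{C}{\ln(1/\varepsilon)}.\tag{4}$$

**Theorem 2.** *Let $\varepsilon=n^{-1/2}+\sigma\le\varepsilon_0$. Then*
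$$\frac{c}{\ln(1/\varepsilon)}\le\inf_{\hat p}\ \sup\ \mathbb E\,W(\hat p,p)\le\frac{C}{\ln(1/\varepsilon)},\tag{5}$$
*where the infimum is over all estimators and the supremum is over $p\in\mathcal P$ and all errors allowed by (3). A minimum-distance estimator attains the upper bound. It also estimates each fixed moment of $m$ with mean absolute error $O(\varepsilon^c)$.*

The closest earlier mathematics concerns $\Phi=x+y$ and $w=1$. There the Laplace transform factorizes, which is the basis of estimation from grouped data [13] and of the complex-variable proofs of Titchmarsh's theorem [14]. Even a nonconstant weight destroys this factorization (cf. [15]), and so does the curvature of (1). Uniqueness is elementary when the difference of the two cumulative distributions keeps one sign near the top of its support. The work lies in allowing arbitrary oscillation and in obtaining a bound uniform over $\mathcal P$.

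## 2 Anticipatory astrophysics for a chirp mass catalog

We first need to know what trace a change in the mass distribution must leave in the chirp masses. I show that the Laplace transform still factorizes approximately at suitably chosen complex points.

This section uses only general properties of $\Phi$ and $w$. Let $J=[-L,0]$, and let $\Phi$ and $w$ be holomorphic near $J^2$. On $J^2$, assume that $\Phi$ is real, that $\Phi_x,\Phi_y\ge c_0>0$, and that $w\neq0$. For complex measures $\alpha,\beta$ on $J$ of total variation at most one, put
$$A(\xi)=\int e^{\xi x}\alpha(dx),\qquad B(\eta)=\int e^{\eta y}\beta(dy),\qquad I(s)=\iint e^{s\Phi}\,w\,d\alpha\,d\beta,$$
$$\lambda_\alpha(r)=\sup\Big\{\frac{\ln|A(\xi)|}{\operatorname{Re}\xi}:\ \operatorname{Re}\xi>0,\ |\xi|\le r\Big\}.$$
The function $\lambda_\alpha$ is nondecreasing and at most zero. It is the top of the support of $\alpha$ as seen at resolution $1/r$.

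**Proposition 3.** *Let $\alpha_j,\beta_j$ be such measures, and let $R_j,K_j\to\infty$. Suppose that $\lambda_{\alpha_j}(R_j/K_j)$ and $\lambda_{\alpha_j}(K_jR_j)$ both tend to $x_0\in J$. Suppose that the same holds for $\beta_j$, with limit $y_0\in J$. Then there are complex numbers $s_j\to1$ such that*
$$R_j^{-1}\ln|I_j(R_js_j)|\to\Phi(x_0,y_0).$$

The proof has five steps. The first is a Phragmén–Lindelöf argument in the manner of Ahlfors and Heins [16]. The second borrows the sliding paraboloids of the Aleksandrov–Bakelman–Pucci estimate [17]. The fourth resembles the symbol calculus for operators of infinite order [18], and the fifth uses the classical Borel transform.

I suppress the index $j$, and all limits are as $j\to\infty$. Put $\xi_0=\Phi_x(x_0,y_0)$ and $\eta_0=\Phi_y(x_0,y_0)$. Fix $t_0<c_0/2$ so that $\Phi$ and $w$ are holomorphic and bounded within distance $4t_0$ of $J^2$.

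### Step 1: the transforms are nearly exponential

Let
$$f(\xi)=R^{-1}\ln|A(R\xi)|-x_0\operatorname{Re}\xi .$$
I claim that for every closed disc $D$ in the open right half-plane,
$$\max_D f\to0.\tag{6}$$

Define $\tilde f$ like $f$, with $\lambda_\alpha(KR)$ in place of $x_0$. Then $f-\tilde f\to0$ on bounded sets. Also $\tilde f$ is subharmonic, and nonpositive on the right half-disc of radius $K$. So (6) can fail only if $\tilde f\le-\delta<0$ on $D$ along a subsequence.

Take a fixed right half-disc centered at $0$ that contains $D$ in its interior. Let $\omega$ be harmonic between the two boundaries, equal to $1$ on $\partial D$ and $0$ on the outer boundary. The maximum principle gives $\tilde f\le-\delta\omega$. By reflection and Hopf's lemma, $\omega(\xi)\ge c\operatorname{Re}\xi$ near $0$ for some $c>0$. Applied to $|\xi|\le1/K$, this gives $\lambda_\alpha(R/K)\le\lambda_\alpha(KR)-c\delta$, contrary to the hypothesis.

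### Step 2: most points admit a Gaussian bound

Let $a(\xi)=A'(R\xi)/A(R\xi)$. Fix $\kappa>0$ and a closed disc $\Delta$ centered at $\xi_0$, of radius at most $t_0/10$. For large $j$, I construct a compact set $E$, on which $A(R\xi)\ne0$, with these properties:

1. The area of $\Delta\setminus E$ tends to zero.
2. Uniformly on $E$, $f\to0$ and $a\to x_0$.
3. The function $a$ is $56\kappa$-Lipschitz on $E$.
4. For $\xi\in E$ and $|\zeta|\le t_0$,
$$\left|e^{-Ra(\xi)\zeta}\,\frac{A(R(\xi+\zeta))}{A(R\xi)}\right|\le e^{\kappa R|\zeta|^2}.\tag{7}$$

Let $\Omega$ be the closed disc of radius $2t_0$ about $\xi_0$. For each $v\in\Delta$, maximize $f(\xi)-\kappa|\xi-v|^2$ over $\xi\in\Omega$. Let $E$ be the set of all maximizers. It is compact because $e^f$ is continuous.

Apply (6) to $\Omega$ and to a finite cover of $\Delta$ by arbitrarily small discs. This shows that the maximum value tends to zero uniformly in $v$. Hence $f(\xi)\to0$ and $\xi-v\to0$ uniformly over maximizers. In particular, each maximizer is interior to $\Omega$, and $f$ is harmonic near it. Stationarity gives
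$$a(\xi)-x_0=2\kappa\,\overline{(\xi-v)}.\tag{8}$$
This proves property 2. With (8), the inequality expressing maximality is exactly (7).

At a maximizer the Hessian of $f$ has eigenvalues $\pm h$ with $0\le h\le2\kappa$. The map $\xi\mapsto\xi-\nabla f(\xi)/2\kappa$ therefore has Jacobian $1-h^2/4\kappa^2\in[0,1]$ on $E$. Its image contains $\Delta$, so the area of $E$ is at least that of $\Delta$. Since $E$ lies in a shrinking neighborhood of $\Delta$, property 1 follows.

For property 3, let $\xi_1,\xi_2$ be maximizers for $v_1,v_2$, and put $d=|\xi_1-\xi_2|$. The paraboloids
$$P_i(\xi)=f(\xi_i)-\kappa|\xi_i-v_i|^2+\kappa|\xi-v_i|^2$$
lie above $f$ on $\Omega$ and touch it at $\xi_i$. Their difference $P_1-P_2$ is affine, has gradient of length $g=2\kappa|v_1-v_2|$, and is nonnegative at $\xi_2$. It is therefore at least $gd/2$ on one third of the circle $|\xi-\xi_1|=3d$, and this circle lies in $\Omega$. Averaging $f\le\min(P_1,P_2)$ over the circle, subharmonicity gives
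$$f(\xi_1)\le f(\xi_1)+9\kappa d^2-gd/6.$$
Thus $g\le54\kappa d$, and (8) gives $|a(\xi_1)-a(\xi_2)|\le56\kappa d$.

The same construction for $\beta$, with a disc $\Delta'$ about $\eta_0$, gives a set $E'$ and a function $b(\eta)=B'(R\eta)/B(R\eta)$.

### Step 3: matching the two transforms

We need $\xi\in E$, $\eta\in E'$ and $s$ such that
$$\xi=s\,\Phi_x(a,b),\qquad\eta=s\,\Phi_y(a,b),\qquad\text{where }a=a(\xi),\ b=b(\eta).\tag{9}$$
Let $Q=\Phi_y/\Phi_x$ and $Q_0=\eta_0/\xi_0$. Choose both discs small, with the radius of $\Delta'$ equal to $2Q_0$ times that of $\Delta$.

Extend $a$ and $b$ to $\mathbb C$ by Kirszbraun's theorem, and project their values onto shrinking discs about $x_0$ and $y_0$ that contain the original values. The extensions are still $56\kappa$-Lipschitz. For small $\kappa$, large $j$ and $\xi\in\Delta$, the map
$$\eta\mapsto\xi\,Q(a(\xi),b(\eta))$$
is a contraction. Its fixed point satisfies $\eta(\xi)=Q_0\xi+o(1)$, and so lies in $\Delta'$.

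Subtracting the equations for two points gives
$$|\eta_1-\eta_2-Q_0(\xi_1-\xi_2)|\le(O(\kappa)+o(1))\big(|\xi_1-\xi_2|+|\eta_1-\eta_2|\big).$$
For small $\kappa$ it follows that $|\eta_1-\eta_2|\ge\frac12Q_0|\xi_1-\xi_2|$. The set of $\xi\in\Delta$ with $\eta(\xi)\notin E'$ thus has area at most $4Q_0^{-2}$ times that of $\Delta'\setminus E'$. By property 1, some $\xi\in\Delta\cap E$ has $\eta(\xi)\in E'$. Setting $s=\xi/\Phi_x(a,b)$ gives (9).

This works for all large $j$ whenever $\kappa$ and the radii are fixed and small. Now let them tend to zero sufficiently slowly. We obtain solutions of (9) that satisfy (7) and its counterpart for $B$, with
$$\kappa\to0,\qquad(\xi,\eta,a,b,s)\to(\xi_0,\eta_0,x_0,y_0,1).$$
By property 2, the number $T=A(R\xi)B(R\eta)e^{-R(\xi a+\eta b)}$ satisfies $|T|=e^{o(R)}$.

### Step 4: the main term

Define
$$F(x,y)=w(x,y)\exp\Big(R\big[s\Phi(x,y)-s\Phi(a,b)-\xi(x-a)-\eta(y-b)\big]\Big),$$
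$$\langle G\rangle=T^{-1}\iint e^{R[\xi(x-a)+\eta(y-b)]}\,G\,d\alpha\,d\beta .$$
Then $I(Rs)=e^{Rs\Phi(a,b)}\,T\,\langle F\rangle$. It suffices to prove that $\langle F\rangle\to w(x_0,y_0)$, which is nonzero.

By (9), the exponent in $F$ vanishes to second order at $(a,b)$. On the polydisc of radius $t\le t_0$ about that point,
$$|F|\le C_1e^{C_1Rt^2}\tag{10}$$
for some $C_1\ge1$. Let $F_{kl}$ be the Taylor coefficients of $F$ at $(a,b)$, and put $N=k+l$. Cauchy's inequality with $t^2=N/R$ gives
$$|F_{kl}|\le(C_2R/N)^{N/2}\qquad(1\le N\le t_0^2R).\tag{11}$$

The moment $\langle(x-a)^k(y-b)^l\rangle$ is a product of a moment of $\alpha$ and a moment of $\beta$. The function inside the modulus in (7) generates the first factor, as the coefficient of $(R\zeta)^k/k!$, and similarly for the second. Put $\kappa_N=\max(\kappa,N/t_0^2R)$ and apply Cauchy's inequality on the circle $|\zeta|^2=N/\kappa_NR$. Since $k!\,l!\le N^N$, we get
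$$|\langle(x-a)^k(y-b)^l\rangle|\le k!\,l!\,e^{2N}\Big(\frac{\kappa_N}{RN}\Big)^{N/2}\le\Big(\frac{e^4\kappa_NN}{R}\Big)^{N/2}.\tag{12}$$

Fix $\gamma>0$ such that
$$\gamma\le t_0^2,\qquad C_2e^4\gamma/t_0^2\le\tfrac14,\qquad\sqrt{C_2\gamma}\le c_0/2 .$$
Let $P$ be the Taylor polynomial of $F$ of total degree $\lfloor\gamma R\rfloor$. By (11) and (12), the terms of degree $N\ge1$ contribute at most $(N+1)(C_2e^4\kappa_N)^{N/2}$ to $\langle P\rangle$. This tends to zero for each fixed $N$, and for large $j$ it is at most $(N+1)2^{-N}$. Since $F_{00}=w(a,b)$, dominated convergence gives $\langle P\rangle\to w(x_0,y_0)$.

### Step 5: the remainder

It remains to show that $\langle F-P\rangle\to0$. The measure $\alpha$ may have weight above $x_0$, and we need a bound that ignores it. For $0<\delta<t_0$, let $\Pi(x)$ be the rectangle $-L-\delta\le\operatorname{Re}v\le x+\delta$, $|\operatorname{Im}v|\le\delta$.

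**Lemma 4.** *If $\lambda_\alpha(r)\le x_1\in J$ and $G$ is holomorphic near $\Pi(0)$, then*
$$\Big|\int G\,d\alpha\Big|\le C_\delta\Big(\max_{\Pi(x_1)}|G|+(1+r)e^{-\delta r}\max_{\Pi(0)}|G|\Big).$$

*Proof.* The integral equals $(2\pi i)^{-1}\oint_{\partial\Pi(0)}GS\,dv$, where $S(v)=\int(v-x)^{-1}\alpha(dx)$. On this contour $|S|\le1/\delta$. The entire function
$$S_0(v)=\int_0^re^{-\tau v}A(\tau)\,d\tau$$
satisfies $|S_0|\le1/\delta$ for $\operatorname{Re}v\ge x_1+\delta$. I claim that
$$|S-S_0|\le(2r+1/\delta)e^{-\delta r}$$
on the part of the contour with $\operatorname{Re}v\ge x_1+\delta$.

On the right side, this follows from $S-S_0=\int e^{-r(v-x)}(v-x)^{-1}\alpha(dx)$.

On the top side, $S(v)=\int_0^{-i\infty}e^{-\tau v}A(\tau)\,d\tau$. Deform the path to run from $0$ to $r$, along the circular arc to $-ir$, and then to $-i\infty$. The first piece gives $S_0$, and the last is at most $e^{-\delta r}/\delta$. At $\tau=re^{-i\vartheta}$ on the arc, the integrand is at most $e^{-\delta r(\cos\vartheta+\sin\vartheta)}\le e^{-\delta r}$. The bottom side is treated in the same way.

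Replace $S$ by $S_0$ on this part of the contour. Then move that part to the vertical segment $\operatorname{Re}v=x_1+\delta$. The lemma follows. ∎

Apply the lemma in each variable, with $r=KR$, to
$$G=e^{R[\xi(x-a)+\eta(y-b)]}(F-P).$$
We may take $x_1\to x_0$ and $y_1\to y_0$. On $\Pi(0)^2$ we have $|G|\le e^{O(R)}$, so the terms containing $e^{-\delta KR}$ are eventually below $e^{-R}$. Since $|T|=e^{o(R)}$, it is enough to show that $G$ is exponentially small in $R$ on $\Pi(x_1)\times\Pi(y_1)$.

For large $j$, each point of this set is within $O(\delta)$ of a point of $J^2$ whose coordinates are at most $x_0$ and $y_0$. Put $t=\max(|x-a|,|y-b|)$. Since $\Phi_x,\Phi_y\ge c_0$ on $J^2$,
$$\begin{aligned}\operatorname{Re}[\xi(x-a)+\eta(y-b)]&\le-c_0t+C_3\delta,\\ \operatorname{Re}[s\Phi(x,y)-s\Phi(a,b)]&\le-c_0t+C_3\delta,\end{aligned}\tag{13}$$
with $C_3$ independent of $\delta$. Let $\theta=e^{-C_1-1}/2$.

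If $t\le\theta\sqrt\gamma$, then (10) at radius $\sqrt\gamma$ gives
$$|F-P|\le C_1e^{C_1\gamma R}\sum_{N>\gamma R}(N+1)\theta^N\le2C_1e^{-\gamma R}.$$
The first line of (13) then gives $|G|\le2C_1e^{-\gamma R+C_3\delta R}$.

If $t>\theta\sqrt\gamma$, we bound $F$ and $P$ separately. The second line of (13) bounds the term containing $F$. For $P$, the inequality $u^N\le e^{Nu}$ and (11) give
$$|P|\le O(R^2)\,e^{Rt\sqrt{C_2\gamma}}\le O(R^2)\,e^{c_0Rt/2}.$$
Hence $|G|\le O(R^2)\exp(-\tfrac12c_0\theta\sqrt\gamma\,R+C_3\delta R)$.

For a sufficiently small fixed $\delta$, both bounds are exponentially small. This proves Proposition 3. ∎

### Two consequences

Write $\operatorname{top}\alpha$ for the largest point of the support of $\alpha$.

**Theorem 5 (nonlinear Titchmarsh theorem).** *If $\alpha,\beta\neq0$, the image $\mu$ of $w\,\alpha\otimes\beta$ under $\Phi$ is nonzero, and*
$$\operatorname{top}\mu=\Phi(\operatorname{top}\alpha,\operatorname{top}\beta).$$

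*Proof.* By the Paley–Wiener theorem, $\lambda_\alpha(r)\uparrow\operatorname{top}\alpha$ as $r\to\infty$, and likewise for $\beta$. Apply Proposition 3 to these fixed measures, with $R=j^2$ and $K=j$. It shows that $\mu\neq0$. Since $|I(s)|\le\|\mu\|e^{(\operatorname{top}\mu)\operatorname{Re}s}$ for $\operatorname{Re}s>0$, it also gives $\operatorname{top}\mu\ge\Phi(\operatorname{top}\alpha,\operatorname{top}\beta)$. The reverse inequality holds because $\Phi$ is increasing. ∎

The second consequence is uniform in the measures.

**Lemma 6.** *There is $\Lambda\ge1$, depending only on $J$, $\Phi$ and $w$, with the following property. If $r\ge\Lambda$ and $\lambda_\alpha(r),\lambda_\beta(r)\ge-L$, then*
$$\max_{|s|\le\Lambda r}|I(s)|\ge e^{-\Lambda r}.$$

*Proof.* Otherwise, for each $j$ there is a counterexample $(\alpha_j,\beta_j,r_j)$ with $\Lambda_j=j^{2j}$. On $[r_j,\infty)$, the sum $\lambda_{\alpha_j}+\lambda_{\beta_j}$ is nondecreasing and takes values in $[-2L,0]$. It therefore increases by at most $2L/j$ on one of the intervals $[j^{2i}r_j,\,j^{2i+2}r_j]$, $0\le i<j$.

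Put $R_j=j^{2i+1}r_j$ and $K_j=j$. Along a subsequence, the hypotheses of Proposition 3 hold. Thus $|I_j|\ge e^{-O(R_j)}$ at a point of modulus at most $2R_j$. Since $R_j\le\Lambda_jr_j/j$, this is a contradiction for large $j$. ∎

## 3 Contributory astrophysics

We now return to the chirp mass. The function (1) is symmetric and analytic, and its partial derivatives lie between $2/5$ and $3/5$. Choose $L>L_0$ so that $w$ remains positive and analytic on $J^2$. Scale $w$ so that $1\le w\le w_+$ on $J_0^2$. Choose $D\ge1$ to bound both $|Y_i-e_i|$ and $\ln(1+z)$. Constants $c$ and $C$ may change from line to line.

### Proof of Theorem 1

Put $\tilde p=p/\sqrt{N_p}$ and $\tilde q=q/\sqrt{N_q}$, and take
$$\alpha=\tfrac12(\tilde p-\tilde q),\qquad\beta=\tfrac12(\tilde p+\tilde q).$$
Both have total variation at most one. Let $Z(s)=\mathbb E(1+z)^s$. By the symmetry of $\Phi$ and $w$,
$$4I(s)Z(s)=\int e^{sY}\,d(H_p-H_q).$$
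The right side has modulus at most $\varepsilon|s|e^{D|s|}$.

We first divide out the redshift. On the circle $|s|=2u$, we have $|IZ|\le\varepsilon e^{(2D+1)u}$. The function $2Du-\ln|Z|$ is nonnegative on this circle. Its mean is at most $2Du$, by Jensen's formula and $Z(0)=1$. For $|s|\le u$, the normalized Poisson kernel of the circle lies between $1/3$ and $3$. Bounding $\ln|I|$ by its Poisson integral gives
$$|I(s)|\le\varepsilon\,e^{(6D+1)u}\qquad(|s|\le u).$$
Choose
$$u=\Lambda r=\frac{\ln(1/\varepsilon)}{6D+3}.$$
Then $|I|<e^{-\Lambda r}$ throughout $|s|\le\Lambda r$.

Positivity gives $B(r)\ge w_+^{-1/2}e^{-L_0r}$. For small $\varepsilon$, we therefore have $r\ge\Lambda$ and $\lambda_\beta(r)\ge-L$. Lemma 6 now forces $\lambda_\alpha(r)<-L$.

Consider the subharmonic function $U(\xi)=\ln|A(\xi)|+L_0\operatorname{Re}\xi$. It is nonpositive for $\operatorname{Re}\xi\le0$, because $\alpha$ is supported in $J_0$. It is at most $-(L-L_0)\operatorname{Re}\xi$ on the right half-disc of radius $r$. The Poisson bound gives
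$$U(\xi)\le-\frac{(L-L_0)\,r}{3\pi}\qquad(|\xi|\le r/2).$$
Hence $|A(k)|\le\varepsilon^c$ for $0\le k\le r/2$.

Now $2A(k)=\int m^k\,d(\tilde p-\tilde q)$, and the case $k=0$ controls the difference between the normalizations. Since $p=\tilde p/\|\tilde p\|$ and $\|\tilde p\|\ge w_+^{-1/2}$,
$$\Big|\int m^k\,d(p-q)\Big|\le4\sqrt{w_+}\,\varepsilon^c\qquad(0\le k\le r/2).$$
After decreasing $c$ if necessary, this is the first part of (4).

For the second part, extend a 1-Lipschitz function of $m$ to $[-1,1]$, and subtract its value at zero. By Jackson's theorem it is within $C/k$ of a polynomial of degree $k$, which is then bounded by $C$ on $[-1,1]$. Bernstein's inequality bounds this polynomial on the unit circle, and hence bounds its coefficients, by $C(1+\sqrt2)^k\le Ce^k$. Taking $k=\lfloor\frac c2\ln(1/\varepsilon)\rfloor$ gives
$$W(p,q)\le C/k+C(k+1)\varepsilon^{c/2}\le C/\ln(1/\varepsilon).$$
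Uniqueness follows on letting $\varepsilon\to0$. ∎

### Proof of Theorem 2

*Upper bound.* Let $\hat H$ be the empirical distribution of the $Y_i$. Removing the errors changes it by at most $\sigma$ in expected Wasserstein distance. On the line, $W$ is the $L^1$ distance between cumulative distributions, so the sampling error has mean at most $D/\sqrt n$. Thus $\mathbb E\,W(\hat H,H_p)\le D\varepsilon$.

Let $\hat p$ minimize $W(H_q,\hat H)$ over $q\in\mathcal P$. A measurable minimizer exists because $\mathcal P$ is weakly compact and $q\mapsto H_q$ is continuous. The triangle inequality gives $\mathbb E\,W(H_{\hat p},H_p)\le2D\varepsilon$. By Markov's inequality, $W(H_{\hat p},H_p)\le\sqrt\varepsilon$ except with probability $2D\sqrt\varepsilon$.

Apply Theorem 1 with $\sqrt\varepsilon$ in place of $\varepsilon$. On the exceptional event, $W(\hat p,p)$ and all moment errors are at most one. Both upper bounds follow.

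*Lower bound.* I use Le Cam's two-point method [19]. Let $x_c$ be the midpoint of $J_0$, and write $u=x-x_c$ and $v=y-x_c$. Let $g_k$ be the probability density on $J_0$ proportional to $e^{-ku^2/2}$, and put
$$p_\pm(dx)=(1\pm\sin ku)\,g_k(x)\,dx .$$
These are probability distributions because the sine is odd. The test function $k^{-1}\sin ku$ is $e^{L_0}$-Lipschitz in $m$, so $W(p_+,p_-)\ge c/k$ for large $k$.

The image of $w\,(p_+\otimes p_+-p_-\otimes p_-)$ under $\Phi$ has density
$$4\operatorname{Im}\int e^{iku}\,g_k(x)\,g_k(y)\,\frac{w}{\Phi_y}\,dx\tag{14}$$
at the value $t$. Here $y=y(t,x)$ solves $\Phi(x,y)=t$, and $x$ ranges over the interval on which $(x,y)\in J_0^2$. At each end of this interval, $x$ or $y$ is an endpoint of $J_0$. By the implicit function theorem and compactness, $y(t,\cdot)$ extends holomorphically a fixed distance from the interval, with a uniformly bounded derivative.

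Deform the interval into the other three sides of a rectangle of height $\delta$ above it.

- On the top, $|e^{iku}|=e^{-k\delta}$ and $\operatorname{Re}(u^2+v^2)\ge-C\delta^2$.
- On the vertical sides, $|e^{iku}|\le1$ and $\operatorname{Re}(u^2+v^2)\ge L_0^2/4-C\delta$.

For small fixed $\delta$, (14) is therefore $O(ke^{-ck})$, uniformly in $t$. Integrating in $t$ gives the same bound for $N_{p_+}-N_{p_-}$. Adding the independent redshift cannot increase total variation. Hence the total variation distance $d_k$ between $H_{p_+}$ and $H_{p_-}$ is at most $e^{-ck}$ for large $k$.

Choose $k$ of order $\ln(1/\varepsilon)$ so that $d_k\le\varepsilon^2/8D$. There are two cases.

- If $\sigma\le n^{-1/2}$, then $nd_k\le1/2$. The two error-free catalogs are within total variation distance $1/2$.
- If $\sigma>n^{-1/2}$, then $2Dd_k\le\sigma$. A maximal coupling of $H_{p_+}$ and $H_{p_-}$ supplies errors allowed by (3) that give data from $p_+$ exactly the distribution of error-free data from $p_-$.

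In either case, every estimator has expected error at least $W(p_+,p_-)/4$ under one of the two hypotheses. This is at least $c/\ln(1/\varepsilon)$. ∎

### What a catalog can tell us

*Within the model (2)–(3), every feature of the neutron star mass distribution is encoded in the chirp masses.* A second peak, a gap or a cutoff can in principle be established without measuring any mass ratio or spin. Two populations with the same pairing function and redshift distribution have the same mass distribution exactly when they have the same chirp mass distribution.

Theorem 5 also covers binaries whose two components follow different distributions. If one of the two is known, the intrinsic chirp mass distribution determines the other: take $\beta$ to be the known distribution and $\alpha$ to be the difference of two suitably normalized candidates.

Theorem 2 shows what the precision quoted in [1] achieves. At $\sigma\simeq10^{-3}$, measurement error contributes less to $\varepsilon$ than sampling does until the catalog holds about $10^6$ events. Once $\sigma\le n^{-1/2}$, even noise-free chirp masses cannot improve the order of the worst-case error.

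## 4 Conclusions

The one well-measured mass parameter of an inspiral is enough to determine the whole distribution of component masses. Moments converge as a power of the catalog size. Arbitrary fine structure is recovered only logarithmically, and no estimator based on chirp masses can do better in the worst case.

These results have definite limits. The constant in Lemma 6 comes from a compactness argument, so the theorems give rates and no numerical forecast, and I do not claim that the exponent for the moments is optimal. The pairing function and the redshift distribution must be known. The pairing function must also be analytic, which excludes powers of $\min(m_1,m_2)/\max(m_1,m_2)$, since these have a kink at equal masses. Whether uniqueness survives that kink for arbitrary mass distributions remains open.
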